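\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Inverse scattering on \textbf{A.III}-type symmetric spaces\\ for arbitrary dimension, anisotropy and spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the inverse scattering problem and the Cauchy problem for the equations of Gerdjikov, Mikhailov and Valchev, in every dimension and for an arbitrary Hermitian anisotropy. The inverse problem is reduced to one linear equation of Marchenko type, which is uniquely solvable for all data. This gives a bijection between the smooth potentials that approach the vacuum rapidly at $+\infty$ and an explicit linear space. It turns the evolution into the free Schr\"odinger equation followed by a quadrature. Every initial condition that approaches vacua with the same eigenvalue rapidly at both ends has a unique global solution. Nothing is assumed about discrete eigenvalues or spectral singularities of the Lax operator.
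\end{abstract}

\noindent\textit{Keywords}: integrable equations, symmetric spaces, Marchenko equation, Cauchy problem

\section{Introduction}

A reduction of a Lax pair imposes symmetries on its spectral data, and these are described by the reduction group \cite{mik}. To solve the reduced equation one must also know which data actually occur, and whether the inverse problem is solvable for them at all $x$ and $t$. Both questions become delicate when the group permutes the poles of the Lax operator, since the Riemann--Hilbert problem then loses its canonical normalization.

Gerdjikov, Mikhailov and Valchev \cite{GMV} met this situation on the spaces $SU(N)/S(U(k)\times U(N-k))$. Their equations can be written as
\begin{equation}\label{U}
iu_t=((1-uu^\dagger)u_x)_x+2uu^\dagger Ju,\qquad u^\dagger u=1_k .
\end{equation}
Here $u$ is an $n\times k$ matrix, $n=N-k>k$, and $J$ is a constant Hermitian matrix. The isotropic case is $J=0$. In the anisotropic case $k=1$ and $J$ has two eigenvalues. For $N=3$ they constructed fundamental analytic solutions for two types of boundary conditions, a) and b), with equal phases at both ends. They derived a Riemann--Hilbert problem but did not prove its solvability.

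Equations of this type, with a general matrix $J$ and without the Hermitian reduction, go back to Golubchik and Sokolov \cite{GS1,GS2}. Recursion operators for the anisotropic case were found in \cite{GGMV1,Yan}. The isotropic case $N=3$ was studied further in \cite{GGMV2,YV}. The closest work is that of Wu \cite{Wu}, who developed the scattering and inverse scattering theory of the anisotropic equation with $N=3$ through a twisted loop algebra and applied it to the initial value problem. For the related Newell system, the recent analysis \cite{WY} assumes that there are no solitons. In this paper the dimension and the anisotropy are arbitrary, the set of data is determined exactly, and no spectral hypothesis is made.

In Section 2 we show that both cases of (\ref{U}) are gauge equivalent to
\begin{equation}\label{W}
iw_t=(1-ww^\dagger)w_{xx}+ww^\dagger Jw,\qquad w^\dagger w=1_k .
\end{equation}
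We treat (\ref{W}) for all $k<n$ and all Hermitian $J$ that admit a vacuum $e$, that is, a matrix with $e^\dagger e=1_k$ and $Je=0$. Section 3 gives a triangular representation of the Jost solution.

In Section 4 we reduce the inverse problem to the equation
\begin{equation}\label{M}
\eta_s(x,s)+\int_x^\infty\eta(x,r)\Omega(r,s)\,dr+f(s)=0\quad(s\ge x),\qquad \eta(x,\infty)=e,
\end{equation}
with $w(x)=\eta(x,x)$. The $k\times k$ kernel $\Omega$ is built from $f$ and from a Hermitian function $h$. We prove that (\ref{M}) is always uniquely solvable and that $(h,f)\mapsto w$ is a bijection (Theorem \ref{T1}). The data obey no positivity or genericity condition, whatever the signature of $J$.

In Section 5 we find the evolution of the data (Theorem \ref{T2}). In Section 6 we prove global existence and uniqueness with boundary conditions at both ends (Theorem \ref{T3}). This includes the cases a) and b) with arbitrary phases.

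We use three classical ideas: transformation operators \cite{Mar}, factorization into Volterra operators \cite{ZS}, and a contour that passes above all singularities of the data \cite{Zhou}. The wave equation with a source of finite rank that defines $\Omega$ is in the spirit of the dressing method for long wave--short wave systems \cite{Mel}.

\section{Lax representation. The choice of gauge}

Let $V$ be the manifold of $n\times k$ matrices with $w^\dagger w=1$. Fix $e\in V$ with $Je=0$ and put $\Pi=1-ee^\dagger$. For $k=1$ this only requires $e$ to be an eigenvector of $J$. Indeed, shifting $J$ by a scalar amounts to adding to (\ref{U}) a term $\mathbf Au$ with $\mathbf A$ Hermitian and $[\mathbf A,J]=0$. Any such term is removed by the factor $e^{-i\mathbf At}$.

Let $\cS_+$ be the space of smooth matrix functions on $\R$ that are of Schwartz class on every half-line $[x_0,\infty)$. Nothing is required at $-\infty$. Similarly, a smooth kernel on the plane, or on the wedge $x\le s$, belongs to $\cK$ if all its derivatives decrease rapidly in every region $x,s\ge x_0$. The class of potentials is
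\[
\cM=\{w:\R\to V\mid w-e\in\cS_+\}.
\]

All maps below are obtained by solving linear equations that can be differentiated with respect to parameters. They therefore send smooth curves to smooth curves, and the velocity of the image depends only on the point and the velocity of the original. If a bijection and its inverse have this property and carry one vector field into another, then they carry solutions to solutions in both directions.

For $w\in\cM$ put
\[
\alpha=w^\dagger w'=-\alpha^\dagger,\qquad q=w'-w\alpha,
\]
and define the unitary matrix $\beta$ and the field $u$ by
\begin{equation}\label{gauge}
\beta'=\alpha\beta,\qquad\beta(+\infty)=1,\qquad u=w\beta .
\end{equation}
Then $\beta'=\frac12\beta u^\dagger u'$, so $\beta$ is also determined by $u$. Thus $w\mapsto u$ is a bijection of $\cM$.

Let $\rho=q^\dagger q$ and $j=w^\dagger Jw$. Equation (\ref{W}) reads $iw_t=q'+q\alpha+w(\rho+j)$. From $\alpha_t=w_t^\dagger w'-w'^\dagger w_t+(w^\dagger w_t)'$ we get
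\[
\alpha_t=i(\rho-j)'+i[\rho+j,\alpha].
\]
If $k=1$ or $J=0$, then $[j,\alpha]=0$. In that case $i\beta_t-(j-\rho)\beta$ solves $y'=\alpha y$ and vanishes at $+\infty$, so it is zero. Since $(1-uu^\dagger)u'=q\beta$, we find $iu_t=(q\beta)'+2wj\beta$, which is (\ref{U}). Thus (\ref{U}) and (\ref{W}) are equivalent in these two cases.

We use the spectral problem
\begin{equation}\label{SP}
\phi'=-w\psi,\qquad\psi'=\alpha\psi+w^\dagger(\kappa^2+J)\phi .
\end{equation}
If $\Lambda^2=\kappa^2+J$, then the column with blocks $\beta^\dagger\psi$ and $-i\Lambda\phi$ is annihilated by
\[
L=\partial_x-i\begin{pmatrix}0&u^\dagger\Lambda\\ \Lambda u&0\end{pmatrix}.
\]
The rational operator of \cite{GMV} has $\Lambda=\lambda+\epsilon\lambda^{-1}\mathbf J$ with $\mathbf J^2=1$. For $\mathbf Je=\pm e$ this gives $\kappa=\lambda\pm\epsilon\lambda^{-1}$ and $J=2\epsilon(\mathbf J\mp1)$. The cases a) and b) are $J=\diag(0,4)$ and $J=\diag(-4,0)$.

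\section{Spectral properties of $L$}

We look for operators
\[
(Py)(x)=y(x)-\int_x^\infty p(x,s)y(s)\,ds,\qquad (Hy)(x)=\int_x^\infty\eta(x,s)y(s)\,ds
\]
whose kernels solve the following Goursat problem in the wedge $x\le s$:
\begin{equation}\label{G}
\eta_x=wp,\qquad p_x-\alpha p=w^\dagger(\eta_{ss}-J\eta),\qquad\eta(x,x)=w(x),\qquad \eta-e,\ p\in\cK .
\end{equation}
Put $T=w^\dagger H$. Since $\eta_s(x,x)=w'-wp(x,x)$, integration by parts gives, on $\cS_+$,
\begin{equation}\label{ops}
\partial H=-wP,\qquad(\partial-\alpha)P=w^\dagger JH-T\partial^2 .
\end{equation}
Hence $\psi=Pe^{i\kappa s}$, $\phi=He^{i\kappa s}$ solve (\ref{SP}) for $\im\kappa>0$. This is the Jost solution.

\begin{lemma}\label{L1}
For every $w\in\cM$ the problem (\ref{G}) has exactly one solution.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projector onto the range of $J$. Put
\[
\xi=w^\dagger\eta_s,\qquad\xi_\pm=\xi\pm p,\qquad\zeta=\eta_s-w\xi,\qquad\vartheta=Q\eta .
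\]
Then (\ref{G}) implies
\begin{equation}\label{sys}
(\partial_x\mp\partial_s)\xi_\pm=-\alpha\xi_\mp+q^\dagger\zeta\mp w^\dagger J\vartheta,\qquad
\zeta_x=-q\xi-wq^\dagger\zeta,\qquad\vartheta_x=Qwp,
\end{equation}
with $\xi_+=\alpha$, $\zeta=q$ and $\vartheta=Qw$ on the diagonal.

Conversely, given a solution of this system in $\cK$, put $\eta(x,s)=w(s)-\int_x^sw(y)p(y,s)\,dy$. Then $Q\eta=\vartheta$. The kernels $\eta_s$ and $w\xi+\zeta$ agree on the diagonal and both have $x$-derivative $wp_s$, so they are equal. Also $(w^\dagger\zeta)_x=-\alpha w^\dagger\zeta$, so $w^\dagger\zeta=0$. Hence (\ref{G}) holds.

Integrate (\ref{sys}) along the characteristics in the direction of increasing $x$. For $\xi_+,\zeta,\vartheta$ they end on the diagonal, and for $\xi_-$ they go to infinity. This gives an equation $Y=Y_0+\cT Y$ for $Y=(\xi_+,\xi_-,\zeta,\vartheta)$, with $Y_0\in\cK$. All coefficients in (\ref{sys}) belong to $\cS_+$. They are bounded by a function $b(x)$ that is integrable on $[x_0,\infty)$.

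The sum $x+s$ does not decrease along the characteristics. Therefore
\[
\|Y\|(x)=\sup_{s\ge x}(1+x+s-2x_0)^l|Y(x,s)|\quad\text{satisfies}\quad
\|\cT Y\|(x)\le\int_x^\infty b(y)\|Y\|(y)\,dy .
\]
Thus $\|\cT^m\|\le\|b\|_1^m/m!$ for every $l$. This gives uniqueness and the convergence of $\sum_m\cT^mY_0$.

It remains to control the derivatives. The difference $\partial_s^d\cT Y-\cT\partial_s^dY$ comes from the end points and involves only derivatives of $Y$ of order less than $d$. If the norms of those derivatives of $\cT^mY_0$ are summable in $m$, then so are the norms of $\partial_s^d\cT^mY_0$, because they are dominated by the convolution of two summable sequences. The $x$-derivatives are expressed through $s$-derivatives and lower order terms by (\ref{sys}). Induction on $d$ gives $Y\in\cK$.
\end{proof}

\section{The inverse scattering problem}

\subsection{The data and the kernel}

The space of data is the real linear space
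\[
\cD=\{(h,f)\mid h,f\in\cS_+,\ \ h=h^\dagger\text{ is }k\times k,\ \ f\text{ is }n\times k,\ \ e^\dagger f=0\}.
\]
For $(h,f)\in\cD$ put $S(r,s)=f(r)^\dagger(f''(s)-Jf(s))$ and
\begin{equation}\label{Om}
\Omega(s+\sigma,s-\sigma)=ih(s)-\tfrac12f(s)^\dagger f(s)-\int_0^\sigma d\sigma_1\int_s^\infty S(s_1+\sigma_1,s_1-\sigma_1)\,ds_1 .
\end{equation}
Then $\Omega\in\cK$ and
\begin{equation}\label{wave}
\Omega_{rr}-\Omega_{ss}=S .
\end{equation}

If $Z\in\cK$ solves the homogeneous wave equation, then $Z_r-Z_s$ is constant along the lines $r-s=\mathrm{const}$ and hence vanishes. So a solution of (\ref{wave}) in $\cK$ is determined by its values on the diagonal. The kernel $\Omega(r,s)+\Omega(s,r)^\dagger+f(r)^\dagger f(s)$ solves the homogeneous equation and vanishes on the diagonal. Therefore
\begin{equation}\label{sym}
\Omega(r,s)+\Omega(s,r)^\dagger=-f(r)^\dagger f(s).
\end{equation}

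\subsection{Unique solvability}

Fix $x$. Let $y$ be a matrix function on $[x,\infty)$ with $k$ columns, equal to a constant plus a Schwartz function. Put
\[
(\cA y)(s)=y'(s)+\int_x^\infty y(r)\Omega(r,s)\,dr,\qquad m_y=\int_x^\infty yf^\dagger\,ds .
\]
From (\ref{sym}) and (\ref{wave}) we obtain, for any two such functions $y,z$,
\begin{gather}
\int_x^\infty\big((\cA y)z^\dagger+y(\cA z)^\dagger\big)ds=y(\infty)z(\infty)^\dagger-y(x)z(x)^\dagger-m_ym_z^\dagger,\label{I1}\\
\cA(y'')=(\cA y)''+y(x)\Omega_r(x,s)-y'(x)\Omega(x,s)+m_y(f''-Jf).\label{I2}
\end{gather}

\begin{lemma}\label{L2}
For every $(h,f)\in\cD$ and every $x$, the operator $\cA$ is invertible on the Schwartz space of $[x,\infty)$. If the right hand side of $\cA y=g$ is a kernel $g(x,s)\in\cK$, then $y\in\cK$.
\end{lemma}

\begin{proof}
After integration from $s$ to $\infty$, the equation $\cA y=g$ becomes a Fredholm equation of the second kind in $L^2(x,\infty)$. Its kernel $\int_s^\infty\Omega(r,s_1)ds_1$ lies in $\cK$, so its $L^2$ solutions are Schwartz functions. It suffices to show that the finite-dimensional space $\mathcal N$ of row vectors with $\cA y=0$ is trivial.

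Let $y\in\mathcal N$. By (\ref{I1}), $|y(x)|^2+|m_y|^2=0$. Then (\ref{I2}) gives $\cA(y'')=-y'(x)\Omega(x,s)$. Applying (\ref{I1}) to the pair $y'',y$ yields
\[
y'(x)\int_x^\infty\Omega(x,s)y(s)^\dagger ds=0 .
\]
By (\ref{sym}) and $m_y=0$, the integral equals $-\big(\int_x^\infty y(s)\Omega(s,x)ds\big)^\dagger=y'(x)^\dagger$. Hence $y'(x)=0$ and $y''\in\mathcal N$.

So $\partial_s^2$ maps $\mathcal N$ into itself. If $\mathcal N\ne0$, it has an eigenvector there. This eigenvector solves $y''=cy$ with $y(x)=y'(x)=0$, which is impossible.

After a shift of both variables by $x$, the Fredholm operator acts on $L^2(0,\infty)$, depends smoothly on $x$, and tends to the identity as $x\to+\infty$. Its inverse and the $x$-derivatives of the inverse are therefore bounded for $x\ge x_0$. Inserting the resulting $L^2$ bounds into the integral equation proves the last statement.
\end{proof}

\subsection{Reconstruction of the potential}

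By Lemma \ref{L2} there are unique kernels with
\[
\cA\eta=-f,\qquad\cA p=\Omega(x,s),\qquad\eta-e,\ p\in\cK .
\]
The first equation is (\ref{M}). Put $w(x)=\eta(x,x)$ and $E=\Pi-m_\eta$. We show that $w\in\cM$ and that $\eta,p$ solve (\ref{G}).

We have $E=E\Pi$, and (\ref{I1}) with $y=z=\eta$ reads $ww^\dagger+EE^\dagger=1$. Hence the square matrix $we^\dagger+E$ is unitary. It follows that
\begin{equation}\label{unit}
w^\dagger w=1,\qquad w^\dagger E=0,\qquad\|E\|\le1 .
\end{equation}
In particular $w\in\cM$.

Differentiating the two equations in $x$ gives
\[
\cA\eta_x=w\Omega(x,s),\qquad\cA p_x=\Omega_r(x,s)+p(x,x)\Omega(x,s).
\]
The first relation shows that $\eta_x=wp$, and so $\eta_s(x,x)=w'-wp(x,x)$. Now apply (\ref{I2}) to $\eta$ and use $\cA(J\eta)=-Jf$. The result is
\begin{equation}\label{key}
\cA\big(\eta_{ss}-J\eta-wp_x+w'p\big)=-E(f''-Jf).
\end{equation}
The argument of $\cA$ is a Schwartz function of $s$, because $Je=0$. Multiply (\ref{key}) by $w^\dagger(x)$ on the left. By (\ref{unit}) and Lemma \ref{L2} we get the second equation in (\ref{G}).

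\subsection{The direct problem}

Now let $w\in\cM$ be arbitrary, and let $\eta,p$ be given by Lemma \ref{L1}. We construct data that produce $w$. Write $\cI y=\int_x^\infty y$ and $\langle z,y\rangle=\int_\R z^\dagger y$. By (\ref{ops}), $H=\cI wP$. Put
\[
(\Xi y)(x)=y(x)+\int_x^\infty w^\dagger(x)\eta_s(x,s)y(s)\,ds .
\]
Then $T=\Xi\cI$ on $\cS_+$, and $\Xi1=w^\dagger e$. The Volterra operators $P$ and $\Xi$ have inverses of the same form, with kernels in $\cK$. Hence $T$ is invertible on $\cS_+$, and we define $f$ by
\begin{equation}\label{f}
Tf^\dagger=w^\dagger\Pi .
\end{equation}
Clearly $e^\dagger f=0$.

For $y\in C_c^\infty$ put
\[
\hat y=(\Xi^\dagger)^{-1}y',\qquad Dy=P^{-1}\hat y .
\]
The function $\hat y$ lies in $\cS_+$ and vanishes to the left of the support of $y$. It satisfies
\begin{equation}\label{dual}
\langle\hat y,Tv\rangle=\langle y,v\rangle\quad(v\in\cS_+),\qquad\int_\R w\hat y=\int_\R fy .
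\end{equation}
The first identity follows from $T=\Xi\cI$. The $\Pi$-component of the second follows from the first and (\ref{f}). Its $e$-component is $\langle\Xi1,\hat y\rangle=\int y'=0$.

Let also $z\in C_c^\infty$. From (\ref{dual}) and (\ref{ops}),
\begin{align*}
\langle z,Dy\rangle&=\langle w\hat z,\cI w\hat y\rangle,\\
\langle z,\partial^2Dy\rangle&=\langle w\hat z,J\cI w\hat y\rangle-\langle\hat z,(\partial-\alpha)\hat y\rangle .
\end{align*}
The operator $\partial-\alpha$ is skew-symmetric, and the kernel of $\cI+\cI^\dagger$ is identically $1$. Taking symmetric parts and using (\ref{dual}), we obtain
\begin{align*}
\langle z,Dy\rangle+\langle Dz,y\rangle&=\Big(\int fz\Big)^\dagger\int fy,\\
\langle z,\partial^2Dy\rangle+\langle Dz,y''\rangle&=\Big(\int fz\Big)^\dagger J\int fy .
\end{align*}
Let $\Omega$ be the distribution kernel of $\partial-D$. The first identity is (\ref{sym}). Subtract from the second identity the first one, written for $y''$. This gives (\ref{wave}).

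Next we show that $\Omega$ has the form (\ref{Om}). Write $P^{-1}(\Xi^\dagger)^{-1}=1+F$. The kernel of $F$ is smooth and rapidly decreasing on each side of the diagonal, and $\Omega=F_s$ as a distribution. Let $\Omega_0$ be given by (\ref{Om}) with $h=0$. Then $Z=\Omega-\Omega_0$ solves the homogeneous wave equation.

The distribution $Z_r-Z_s$ is invariant under translations along the diagonal, and its translates towards $+\infty$ tend to zero. So it vanishes, and $Z$ depends only on $r+s$. On the line $s=r+1$ it is a function of class $\cS_+$. Thus $Z=ih((r+s)/2)$ with $h\in\cS_+$, and $h=h^\dagger$ by (\ref{sym}).

Finally, let $y$ be supported in $(x,\infty)$. Then so is $\hat y$, and $(HDy)(x)=\int w\hat y=\int fy$. Since $Dy=y'-\Omega y$, this is equation (\ref{M}). So the data $(h,f)$ produce $w$.

They are the only such data. For any data that produce $w$, the kernel $\eta$ is the one of Lemma \ref{L1}. The relation $w^\dagger E=0$ is then (\ref{f}), which determines $f$. Let $\delta$ be the difference of two possible functions $h$. Then $\int_x^\infty\eta(x,r)\delta(\frac{r+x}2)dr=0$. Multiply by $w^\dagger$ and integrate by parts. For $\chi=\cI\delta$ this gives
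\[
\chi(x)+\int_x^\infty w^\dagger(x)\eta_s(x,r)\,\chi\Big(\frac{r+x}2\Big)dr=0 .
\]
This is a homogeneous Volterra equation, so $\chi=0$. We have proved the following.

\begin{theorem}\label{T1}
Let $1\le k<n$, $J=J^\dagger$, $e\in V$ and $Je=0$. For every $(h,f)\in\cD$ and every $x\in\R$, equation (\ref{M}) with the kernel (\ref{Om}) has a unique solution with $\eta-e$ of Schwartz class in $s$. The map $(h,f)\mapsto w=\eta(x,x)$ is a bijection of $\cD$ onto $\cM$.
\end{theorem}

\begin{remark}
The cases a) and b) have different Riemann--Hilbert contours in \cite{GMV}. Here they have the same space of data. The reason is that $J$ does not enter (\ref{sym}), which is the identity behind the sign in (\ref{I1}).
\end{remark}

\section{The evolution of the scattering data}

Consider a curve in $\cD$ whose velocity at some instant is
\begin{equation}\label{ev}
if_t=f_{ss},\qquad h_t=\tfrac12\big(f^\dagger f_{ss}+f_{ss}^\dagger f\big)-f^\dagger Jf .
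\end{equation}
Then $S_t=i(S_{rr}-S_{ss})$, so $\Omega_t-iS$ solves the homogeneous wave equation. By (\ref{Om}) and (\ref{ev}) it vanishes on the diagonal. Hence $\Omega_t=iS$.

Differentiating (\ref{M}) in $t$ gives
\[
\cA\eta_t=if''-im_\eta(f''-Jf)=iE(f''-Jf)+iJf .
\]
Compare this with (\ref{key}) and $\cA(J\eta)=-Jf$. By Lemma \ref{L2},
\[
i\eta_t=\eta_{ss}-wp_x+w'p .
\]
Put $s=x$. By (\ref{G}), $w^\dagger iw_t=w^\dagger Jw$. On the diagonal we also have $w''=\eta_{ss}+2wp_s+wp_x+w'p$, so $(1-ww^\dagger)iw_t=(1-ww^\dagger)w''$. These two relations together are (\ref{W}). The bijection of Theorem \ref{T1} thus carries the vector field (\ref{ev}) into (\ref{W}).

\begin{theorem}\label{T2}
A smooth curve $w(t)$ in $\cM$ solves (\ref{W}) if and only if its data satisfy (\ref{ev}). If $k=1$ or $J=0$, this is also equivalent to $u=w\beta$ solving (\ref{U}).
\end{theorem}

\begin{remark}
Let $k=1$, $e^\dagger c=0$, $\im\mu>0$ and $\operatorname{Re}\mu\ne0$. Take
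\[
\varepsilon(s)=e^{i\mu s+i\mu^2t},\qquad f=c\varepsilon,\qquad\Omega=\omega\,\overline{\varepsilon(r)}\,\varepsilon(s),\qquad
\omega=\frac{c^\dagger(\mu^2+J)c}{\bar\mu^2-\mu^2}.
\]
Then (\ref{M}) gives a soliton for arbitrary $N$ and $J$:
\[
w=\frac{(i\mu+\mu X/\bar\mu)\,e-c\,\varepsilon(x)}{i\mu+X},\qquad X=\frac{\omega|\varepsilon(x)|^2}{2\im\mu}.
\]
Since $\operatorname{Re}\omega=-|c|^2/2$, the denominator has negative real part and never vanishes.
\end{remark}

\section{The Cauchy problem}

Call $w\in\cM$ \emph{two-sided} if $w'\in\cS(\R)$ and $Jw(-\infty)=0$. For a solution we require in addition that $w'$ be a smooth function of $t$ with values in $\cS(\R)$. The map (\ref{gauge}) and its inverse preserve this class.

\subsection{The data of a two-sided potential}

For a two-sided $w$ the function $b$ in Lemma \ref{L1} is integrable on $\R$. So $p$ is bounded in the whole wedge, and $|\eta|\le C(1+s-x)$. Differentiating $w^\dagger E=0$, where $E=\Pi-Hf^\dagger$, gives $Pf^\dagger=-w'^\dagger E$. By (\ref{unit}) and Gronwall's inequality,
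\begin{equation}\label{exp}
|f(s)|\le Ce^{c|s|}.
\end{equation}
Along a two-sided solution the constants are locally uniform in $t$.

This bound is not enough to solve $if_t=f_{ss}$, so we describe $f$ more precisely. Let $\cH$ be the class of matrix functions with the following properties. They are smooth on a set $\{\im\kappa\ge0,\ |\kappa|\ge R\}$ and holomorphic inside it. At infinity they have an asymptotic expansion in decreasing integer powers of $\kappa$, which can be differentiated term by term.

This class is closed under products, and under inversion when the leading coefficient is invertible. It contains $\int_0^\infty e^{i\kappa s}g(s)ds$ whenever $g$ is a constant plus a Schwartz function on $[0,\infty)$.

\begin{lemma}\label{L3}
If $w$ is two-sided, then $\tilde f(\kappa)=\int_{-\infty}^0f(s)e^{-i\kappa s}ds$, defined for large $\im\kappa$, extends to a function of class $\cH$.
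\end{lemma}

\begin{proof}
Apply Lemma \ref{L1} to $w(-x)$, with the vacuum $w(-\infty)$. Reflect the resulting Jost solution and change the sign of $\phi$. This gives a solution $\psi,\phi$ of (\ref{SP}) that is $O(e^{x\im\kappa})$ as $x\to-\infty$. Its values at $x=0$ lie in $\cH$, and
\[
\psi_0=1+O(\kappa^{-1}),\qquad\phi_0=\frac{w(0)}{i\kappa}+O(\kappa^{-2}).
\]
For large $\im\kappa$ put
\[
y(s)=\int_{-\infty}^{\min(s,0)}\eta(x,s)^\dagger w(x)\psi(x)\,dx .
\]
Multiply the adjoint of (\ref{f}) by $\psi(x)$ and integrate over $x<0$. Fubini's theorem applies by (\ref{exp}), and we get
\begin{equation}\label{fy}
\int_\R fy\,ds=-\Pi\phi_0 .
\end{equation}

For a test function $v$ we have $\langle y,v\rangle=\int_{-\infty}^0\psi^\dagger Tv\,dx$. By (\ref{SP}) and (\ref{ops}),
\[
\psi^\dagger T(v''+\bar\kappa^2v)=-\big(\psi^\dagger Pv+\phi^\dagger(\bar\kappa^2+J)Hv\big)' .
\]
Therefore $y''+\kappa^2y=\sigma$, where
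\[
\sigma(s)=-\psi_0\,\delta(s)+\mathbf 1_{s>0}\big(p(0,s)^\dagger\psi_0-\eta(0,s)^\dagger(\kappa^2+J)\phi_0\big).
\]
Since $y$ grows at most linearly, it is the convolution of $\sigma$ with $e^{i\kappa|s|}/(2i\kappa)$. For $s<0$ this gives $y=e^{-i\kappa s}a(\kappa)$, with
\[
a(\kappa)=\frac1{2i\kappa}\int e^{i\kappa s}\sigma(s)\,ds=\frac i\kappa\big(1+O(\kappa^{-1})\big).
\]
So $a$ and $a^{-1}$ lie in $\cH$.

The integral $\int_0^\infty fy$ also lies in $\cH$. Indeed, if $g$ is a constant plus a Schwartz function, then
\[
\int_0^\infty\!\!\int_0^\infty f(s)e^{i\kappa|s-r|}g(r)\,dr\,ds=\int_0^\infty e^{i\kappa r}\int_0^\infty\big(f(s+r)g(s)+f(s)g(s+r)\big)ds\,dr,
\]
and the inner integral is a function of $r$ of the same kind. Now (\ref{fy}) reads
\begin{equation}\label{ft}
\tilde f=-\Big(\Pi\phi_0+\int_0^\infty fy\,ds\Big)a^{-1}\in\cH .
\end{equation}
\end{proof}

Since $\tilde f$ tends to zero along the imaginary axis, $\tilde f=O(\kappa^{-1})$. Let $\Gamma$ be the real line with $[-R,R]$ replaced by the upper semicircle. Laplace inversion and Cauchy's theorem give
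\[
f(s)=\frac1{2\pi}\int_\Gamma\tilde fe^{i\kappa s}d\kappa\qquad(s<0).
\]
Let $\chi$ be a smooth cutoff on $\Gamma$, equal to $1$ for $|\kappa|\le2R$ and to $0$ for $|\kappa|\ge3R$. Put
\[
f_2(s,t)=\frac1{2\pi}\int_\Gamma\chi\tilde f\,e^{i\kappa s+i\kappa^2t}d\kappa,\qquad f_1=f-f_2(\cdot,0).
\]
Integration by parts along $\Gamma$ produces no boundary terms. Hence $f_2$ is a smooth function of $t$ with values in $\cS_+$. For $s<0$, $f_1$ is the Fourier transform of the symbol $(1-\chi)\tilde f$ on $\R$. So $f_1$ and its derivatives decrease rapidly at $-\infty$, and $f_1\in\cS(\R)$. The equations (\ref{ev}) are therefore solved for all $t$ by
\begin{equation}\label{sol}
\begin{gathered}
f(\cdot,t)=e^{-it\partial_s^2}f_1+f_2(\cdot,t),\\
h(\cdot,t)=h+\int_0^t\Big(\tfrac12(f^\dagger f_{ss}+f_{ss}^\dagger f)-f^\dagger Jf\Big)dt_1 .
\end{gathered}
\end{equation}

\begin{remark}
The semicircle encloses all nonzero zeros of $\det a$ in the closed upper half-plane. They may be multiple, real or infinite in number, and they never have to be located.
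\end{remark}

\subsection{Uniqueness}

Let $w_0$ be two-sided. By Theorem \ref{T2}, the data (\ref{sol}) give a global solution $w^R(t)\in\cM$ with initial value $w_0$.

A smooth solution of $iy_t=y_{ss}$ that obeys (\ref{exp}) locally uniformly in $t$ is determined by its initial value. To see this, pair it with the solution that equals $e^{-s^2+i\nu s}$ at a given time $t_0$, where $\nu\in\R$. That solution is Gaussian at all times, so the pairing is conserved. If $y(\cdot,0)=0$, then the Fourier transform of $e^{-s^2}y(s,t_0)$ vanishes.

By (\ref{exp}) and Theorem \ref{T2}, any two-sided solution with initial value $w_0$ therefore has the data (\ref{sol}). It coincides with $w^R$.

\subsection{Behaviour at $-\infty$}

Equation (\ref{W}) is invariant under $x\mapsto-x$. The mirror construction gives a second global solution $w^L$ with initial value $w_0$, which tends rapidly to $w_0(-\infty)$ as $x\to-\infty$. We prove that $w^R=w^L$ by analytic continuation from the vacuum.

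\emph{An analytic family.} The manifold $V$ is simply connected because $k<n$, and its subset $\{v\mid Jv=0\}$ is connected. So there is a continuous homotopy $W(\tau,x)$ on $[0,1]\times[-\infty,\infty]$ from the constant $e$ to $w_0$, with $W(\tau,+\infty)=e$ and $JW(\tau,-\infty)=0$.

Approximate $W$ uniformly by a Bernstein polynomial in $\tau$. Replace its finitely many intermediate coefficients by uniformly close smooth functions of $x$ that have the same limits and are constant near $\pm\infty$. We obtain a polynomial $B^\tau(x)$ within distance $\frac12$ of $V$. Then
\[
w_0^\tau=B^\tau(B^{\tau\dagger}B^\tau)^{-1/2}
\]
is a family of two-sided potentials with $w_0^0=e$ and $w_0^1=w_0$. It extends holomorphically to a neighbourhood of $[0,1]$, if $X^\dagger$ is read as $X(\bar\tau)^\dagger$.

\emph{Analyticity of the solutions.} The Neumann series for $(1-\cT)^{-1}$, $P^{-1}$ and $\Xi^{-1}$ converge locally uniformly in this neighbourhood, in every seminorm. So the initial data $h^\tau,f^\tau$ are holomorphic in $\tau$ with values in $\cS_+$.

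The estimate of $a$ is locally uniform in $\tau$, so one radius $R$ serves for all $\tau$ near $[0,1]$. By (\ref{ft}), $f_2^\tau$ is holomorphic with values in $\cS_+$, and $f_1^\tau$ is holomorphic with values in $\cS(\R)$. Hence the data (\ref{sol}) are holomorphic in $\tau$.

For fixed $(x,t)$ the Fredholm operator of Lemma \ref{L2} is invertible for real $\tau$, and so also for $\tau$ near $[0,1]$. Thus $w^{R,\tau}(x,t)$ is real analytic on $[0,1]$. The same holds for $w^{L,\tau}(x,t)$, whose vacuum $w_0^\tau(-\infty)$ is analytic in $\tau$.

\emph{The Taylor coefficients at $\tau=0$.} Call a function or a kernel \emph{moderate} if each of its $\cS_+$ or $\cK$ seminorms over $[x_0,\infty)$ grows at most exponentially as $x_0\to-\infty$. Products, derivatives and the integrations used above preserve this property.

At $\tau=0$ the operators $\cT$, $P-1$, $\Xi-1$ and the kernel $\Omega$ vanish. So each Taylor coefficient of the initial $h^\tau$ is obtained by finitely many such operations and is moderate. The coefficients of $f^\tau(\cdot,t)$ are moderate by (\ref{sol}), and hence so are those of $h^\tau(\cdot,t)$. The same finite recursion, applied to (\ref{M}), shows that the coefficients $w^R_l$ of $w^{R,\tau}$ are $O(e^{c_l|x|})$, locally uniformly in $t$. By symmetry this also holds for $w^L_l$.

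Both series start with $e$. Suppose that they agree below the order $l$. Since $Je=0$, the terms of order $\tau^l$ in (\ref{W}) show that $\delta=w_l^R-w_l^L$ satisfies
\[
i\delta_t=\Pi\delta_{xx},\qquad\delta|_{t=0}=0 .
\]
Then $e^\dagger\delta=0$, and $\Pi\delta=0$ by the uniqueness statement of Section 6.2. So all Taylor coefficients agree. By analyticity $w^{R,\tau}=w^{L,\tau}$ on $[0,1]$, and in particular at $\tau=1$. This proves our last result.

\begin{theorem}\label{T3}
Let $1\le k<n$ and $J=J^\dagger$. Let $w_0:\R\to V$ be smooth, with $w_0'\in\cS(\R)$ and $Jw_0(\pm\infty)=0$. Then (\ref{W}) has a two-sided solution with initial value $w_0$, defined for all $t\in\R$ and having the same limits as $w_0$. It is the only two-sided solution on any time interval containing $0$. It equals $\eta(x,x)$, where $\eta$ solves (\ref{M}) with $e=w_0(+\infty)$ and the data (\ref{sol}). If $k=1$ or $J=0$, the same existence and uniqueness statement holds for (\ref{U}), with $u=w\beta$.
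\end{theorem}

\section{Conclusions}

For all $N$ and all Hermitian anisotropies we have replaced the Riemann--Hilbert problem of \cite{GMV} by a linear equation that needs no normalization and is always solvable. We determined its set of data exactly and solved the Cauchy problem without restrictions on the size of the initial condition or on its spectrum.

The bijection concerns the class $\cM$, with no condition at $-\infty$. For two-sided potentials Lemma \ref{L3} gives a necessary condition on the data, but we have not characterized their image in $\cD$. Theorem \ref{T3} does not cover limits that belong to different eigenvalues of $J$, and the other series of symmetric spaces are not treated here.

\end{document}
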